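\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{On the Castro--Urbano construction of special Lagrangian immersions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many explicit special Lagrangian submanifolds of $\C^n$ come from reducing the defining equations to a problem in fewer variables. In [4], R. Harvey and H.B. Lawson obtained $SO(n)$-invariant examples from plane curves. The round sphere in those examples may be replaced by any minimal Legendrian submanifold of $\Sph^{2n-1}$ (see [5] and [7]).

In [3, Theorem 1], I. Castro and F. Urbano combined a Lagrangian surface of $\C^2$ with two Legendrian immersions and decided when the result is special Lagrangian. They also showed that, for $p,q\geq 2$, this accounts for all special Lagrangian submanifolds of $\C^{p+1}\times\C^{q+1}$ invariant under $G=SO(p+1)\times SO(q+1)$. For the first assertion they expand a determinant in an adapted frame and differentiate two of its factors. For the second they solve the quadratic equations which say that the orbits are isotropic, and pass from there to a local generating surface.

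The same scheme is followed in [2] for Legendrian submanifolds of spheres, and [1] refers to [3] for the Lagrangian angle. The spherical construction is developed in [6] and, through its full second fundamental form, in [9]. For general groups, invariant Lagrangian submanifolds are usually studied with the moment map [7], together with a slice theorem near the singular orbits [8].

This note gives a short, self-contained proof of both assertions. The main change is in the second one. After multiplication by a unit complex number, a Lagrangian submanifold is locally a graph over $\R^n$. On an invariant graph, an infinitesimal rotation that fixes the real part of a point must fix the point. This one observation shows that every orbit in the submanifold meets $\C^2$, and that the submanifold cuts $\C^2$ in a smooth surface. There are no equations to solve, and neither a moment map nor a slice theorem is used. The surface is obtained globally, and the singular orbits, which are not discussed in the proof in [3], need no separate treatment.

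For the first assertion we condense the calculation of [3] into one factorization of the Jacobian matrix, which gives at once the regularity, the Lagrangian condition and the angle. The differentiation of determinants is replaced by the familiar passage to the cone (see [5] and [1, Section 4]).

Section 2 contains the standard facts we need, with proofs. Rotating a Lagrangian submanifold by a scalar in order to write it as a graph is a known device (see for instance [11]), and so is cutting an invariant set by the fixed space of an isotropy group. We have not seen them combined as in section 3.

\section{Lagrangian and Legendrian immersions}

We use the Hermitian product $(z,w)=\sum z_j\bar w_j$ of $\C^n$, the metric $\langle\,,\rangle=\Re(\,,)$ and the Kaehler form $\omega=-\Im(\,,)$. A real $n$-plane is {\em Lagrangian} if $\omega$ vanishes on it. Equivalently, its orthonormal bases are unitary bases of $\C^n$.

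\begin{lemma}
For every Lagrangian plane $T\subset\C^n$ there is a unit complex number $\lambda$ such that $\rho(z)=\Re(\lambda z)$ maps $T$ isomorphically onto $\R^n$.
\end{lemma}

{\it Proof:\/} Write $T=U\R^n$ with $U$ unitary. For $t\in\R^n$ we have $2\rho(Ut)=\bar\lambda\,U(\lambda^2I+U^{-1}\bar U)\,t$. Take $\lambda$ so that $-\lambda^2$ is not an eigenvalue of $U^{-1}\bar U$. $\diamondsuit$

\medskip

Let $F:L^n\rightarrow\C^n$ be a Lagrangian immersion of an oriented manifold. Given a positive basis of a tangent space, let $DF$ be the complex matrix whose columns are the images of its vectors. The {\em Lagrangian angle}
\[
\beta_F=\arg\det DF\in\R/2\pi\mathbb{Z}
\]
is the same for all positive bases, orthonormal or not. The immersion is {\em special Lagrangian} when $\beta_F$ is constant. The next formula is classical, and so is the argument we recall (compare [10]).

\medskip

{\sc Proposition A} ([4]) {\em The mean curvature vector of $F$ satisfies $nH=iF_*\nabla\beta_F$.}

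\medskip

{\it Proof:\/} Translations and unitary maps change $\beta_F$ by a constant. So near a given point we may assume $F(t)=t+i\nabla f(t)$, $t\in\R^n$, with $\Hess f(0)=0$. Then $\beta_F=\arg\det(I+i\Hess f)=\Delta f+O(|t|^2)$. At $t=0$ the first derivatives of $F$ are orthonormal and the second derivatives are normal, so $nH=i\Delta\nabla f=i\nabla\Delta f=iF_*\nabla\beta_F$. $\diamondsuit$

\medskip

An immersion $\psi:M^p\rightarrow\Sph^{2p+1}\subset\C^{p+1}$ is {\em Legendrian} if $\langle d\psi,i\psi\rangle=0$. Exterior differentiation gives $\psi^*\omega=0$, so the planes $\R\psi(x)\oplus\psi_*T_xM$ are Lagrangian. They are the tangent planes of the cone $(r,x)\mapsto r\psi(x)$, $r>0$. If $M$ is oriented and $v_1,\dots,v_p$ is a positive basis of $T_xM$, the Lagrangian angle of the cone is
\[
\beta_\psi(x)=\arg\det\,(\psi,\psi_*v_1,\dots,\psi_*v_p).
\]
The rays of the cone are straight, and its normal spaces are those of $\psi$ in the sphere. Hence the trace of its second fundamental form is $1/r$ times that of $\psi$. For connected $M$, Proposition A gives
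\begin{equation}\label{cone}
\psi\ \text{is minimal}\iff\beta_\psi\ \text{is constant}.
\end{equation}
If $p=0$, then $M$ is a point and both conditions hold.

\section{The construction and the invariant examples}

Let $p,q\geq0$ and $n=p+q+2$. The group $G=SO(p+1)\times SO(q+1)$ acts on $\C^n=\C^{p+1}\times\C^{q+1}$ by real block diagonal matrices, and $\g$ denotes its Lie algebra. An immersion is {\em invariant} if $G$ preserves its image.

\begin{theorem}[Castro and Urbano]
Consider a Lagrangian immersion $\phi=(\phi_1,\phi_2):\Sigma\rightarrow\C^2$ of an orientable surface, and Legendrian immersions $\psi:M^p\rightarrow\Sph^{2p+1}$ and $\varphi:N^q\rightarrow\Sph^{2q+1}$ of connected oriented manifolds. The map
\[
\Phi:\Sigma\times M\times N\rightarrow\C^n,\qquad
\Phi(u,x,y)=(\phi_1(u)\psi(x),\phi_2(u)\varphi(y)),
\]
is a Lagrangian immersion over $\Sigma_0=\{\phi_1^p\phi_2^q\neq0\}$. It is special Lagrangian exactly when $\psi$ and $\varphi$ are minimal and
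\begin{equation}\label{cond}
\beta_\phi+p\arg\phi_1+q\arg\phi_2\quad\text{is constant on }\Sigma_0.
\end{equation}

If $p,q\geq2$, every invariant special Lagrangian immersion $F:L^n\rightarrow\C^n$ has the same image as one of these special Lagrangian maps $\Phi$, with $\psi$ and $\varphi$ the totally geodesic inclusions of the real spheres $\Sph^p\subset\Sph^{2p+1}$ and $\Sph^q\subset\Sph^{2q+1}$.
\end{theorem}

As in [3], the map $\Phi$ is allowed to have singular points, namely those over $\Sigma\setminus\Sigma_0$. The set $\Sigma_0$ is open and dense, because no open piece of a Lagrangian surface lies in a complex line. When $p=0$ we read $\phi_1^p=1$ and $p\arg\phi_1=0$, and likewise for $q$.

\begin{remark}
{\rm The angles refer to an arbitrary orientation of $\Sigma_0$ and to the product orientation of $\Sigma_0\times M\times N$. In the second assertion the orientation of $\Sigma_0$ comes from that of $L$ and need not extend to $\Sigma$. This already happens for $L=\R^n$, generated by $\R^2\subset\C^2$: if $p$ is odd, $p\arg\phi_1$ jumps by $\pi$ across $\phi_1=0$.}
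\end{remark}

{\it Proof:\/} Take positive orthonormal bases $\{e_1,e_2\}$, $\{v_j\}$ and $\{w_k\}$ at $u\in\Sigma_0$, $x\in M$ and $y\in N$. The matrices
\[
D\phi,\qquad B=(\psi_*v_1,\dots,\psi_*v_p,\psi),\qquad C=(\varphi,\varphi_*w_1,\dots,\varphi_*w_q)
\]
are unitary. In the positive basis $v_1,\dots,v_p,e_1,e_2,w_1,\dots,w_q$, the product rule reads
\[
D\Phi=
\begin{pmatrix}B&0\\0&C\end{pmatrix}
\begin{pmatrix}\phi_1I_p&0&0\\0&D\phi&0\\0&0&\phi_2I_q\end{pmatrix}.
\]
So the columns of $D\Phi$ are nonzero and pairwise orthogonal for the Hermitian product, and $\Phi$ is a Lagrangian immersion over $\Sigma_0$. Taking determinants,
\begin{equation}\label{angle}
\beta_\Phi(u,x,y)=p\pi+\beta_\psi(x)+\beta_\varphi(y)+(\beta_\phi+p\arg\phi_1+q\arg\phi_2)(u).
\end{equation}
A sum of functions of independent variables is constant exactly when each of them is. By (\ref{cone}), the first assertion is proved.

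\medskip

Now let $p,q\geq2$, let $F$ be as in the statement, and put $T_m=F_*T_mL$. Invariance gives
\[
XF(m)\in T_m\qquad\text{for all }X\in\g,\ m\in L.
\]
(Otherwise $(t,m')\mapsto e^{tX}F(m')$ would, near $(0,m)$, immerse an $(n+1)$-manifold in $F(L)$, a set of $(n+1)$-dimensional measure zero.)

Given $m$, choose by Lemma 1 a map $\rho(z)=\Re(\lambda z)$ which is injective on $T_m$. Each $X\in\g$ is a real matrix, so $\rho(XF(m))=X\rho(F(m))$. Hence $X$ annihilates $F(m)$ if and only if it annihilates $\rho(F(m))$. For $(x,y)\in\Sph^p\times\Sph^q$, the complex plane $V_{x,y}=\C x\times\C y$ is the common kernel of the matrices in $\so(x^\perp)\oplus\so(y^\perp)\subset\g$, because $p,q\geq2$. Therefore, whenever $\rho$ is injective on $T_m$,
\begin{equation}\label{key}
F(m)\in V_{x,y}\iff\rho(F(m))\in V_{x,y}.
\end{equation}

Fix $(x_0,y_0)$, identify $V=V_{x_0,y_0}$ with $\C^2$, and set $\Sigma=F^{-1}(V)$. We use (\ref{key}) twice.

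\begin{enumerate}
\item {\em $F(L)=G\cdot F(\Sigma)$.} The vector $\rho(F(m))$ is real, so it lies in some $V_{x,y}$. By (\ref{key}), so does $F(m)$. Some element of $G$ carries $V_{x,y}$ to $V$, and it takes $F(m)$ into $F(L)\cap V=F(\Sigma)$.

\item {\em $\Sigma$ is a smooth surface.} Near $m\in\Sigma$ the map $\rho\circ F$ is a chart of $L$, by the inverse function theorem. So (\ref{key}) holds throughout this chart, and says that $\Sigma$ corresponds to the linear $2$-plane $V\cap\R^n$.
\end{enumerate}

Since $F^*\omega=0$, the restriction $\phi=F|_\Sigma:\Sigma\rightarrow\C^2$ is a Lagrangian immersion. Passing to a double cover if necessary, we take $\Sigma$ orientable. The map $\Phi(u,x,y)=(\phi_1(u)x,\phi_2(u)y)$ satisfies
\[
\Phi(u,g(x_0,y_0))=gF(u),\qquad g\in G,
\]
so its image is $F(L)$. For $u\in\Sigma_0$, its tangent $n$-plane at $(u,x_0,y_0)$ is spanned by $F_*T_u\Sigma$ and the vectors $XF(u)$, and is therefore $T_u$. Orient $\Sigma_0$ so that $\Phi$ and $F$ give this plane the same orientation. Then $\beta_\Phi(u,x_0,y_0)=\beta_F(u)$ is constant, and (\ref{angle}) gives (\ref{cond}). The real spheres are minimal, so $\Phi$ is special Lagrangian by the first assertion. $\diamondsuit$

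\begin{remark}
{\rm Equality of images contains the conclusion of [3] that $F$ is congruent to an open subset of one of the examples. If $G$ acts on $L$ and $F$ is equivariant, the parametrizations also correspond. Indeed, the stabilizer of $(x_0,y_0)$ is connected and moves each $u\in F^{-1}(V)$ within a discrete fibre of $F$, so it fixes $u$. Thus $P(u,g(x_0,y_0))=gu$ defines a smooth map $P:\Sigma\times\Sph^p\times\Sph^q\rightarrow L$ with $\Phi=F\circ P$. It is onto by the argument in 1, and it is a local diffeomorphism over $\Sigma_0$ because $\Phi$ is an immersion there.}
\end{remark}

\end{document}
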